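# Hamiltonian face lattices: true for simple and simplicial polytopes, false in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrooznia, Brenner, Merino, Mütze, Rieck and Verciani conjectured that the cover graph of the face lattice of every convex polytope has a Hamiltonian cycle. We disprove this conjecture in dimension 4, the smallest possible, and in every dimension $d\ge 6$. The cover graphs of our examples have neither a Hamiltonian path nor a 2-factor. On the positive side, we prove the conjecture for all simple and all simplicial polytopes, in every dimension.

## 1. Introduction

For a convex polytope $P$, let $\Gamma(P)$ be the cover graph of its face lattice. Its vertices are all faces of $P$, including $\emptyset$ and $P$. Two faces are adjacent if one contains the other and their dimensions differ by one. A Hamiltonian cycle in $\Gamma(P)$ is thus a cyclic Gray code for the faces of $P$.

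The graph $\Gamma(P)$ is bipartite, and the Euler–Poincaré formula says that its two sides have equal size. Behrooznia, Brenner, Merino, Mütze, Rieck and Verciani proposed the following strengthening.

**Conjecture** ([2, Conjecture 1]). *For every polytope $P$ of dimension at least 1, the graph $\Gamma(P)$ has a Hamiltonian cycle.*

They proved it in dimension at most 3. They also proved it for hypercubes, permutahedra, $B$-permutahedra, associahedra, cyclic polytopes, graph associahedra of chordal graphs and quotientopes, and indicated an extension to quotientopes of supersolvable arrangements. To our knowledge these are the best previous results. Among the next targets they named were 4-polytopes and graph associahedra of non-chordal graphs.

We show that the conjecture is false.

**Theorem 1.** *Let $d=4$ or $d\ge 6$, and let $k\ge1$. There is a $d$-polytope $P$ such that every spanning subgraph of $\Gamma(P)$ with maximum degree at most 2 has at least $k$ vertices of degree less than 2. For $d=4$, one can choose $P$ so that all its 2-faces are triangles.*

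Taking $k=3$, the graph $\Gamma(P)$ has no Hamiltonian cycle, no Hamiltonian path and no 2-factor. The conjecture does, however, hold for the two classes of generic polytopes.

**Theorem 2.** *If $P$ is a simple or simplicial polytope of dimension at least 1, then $\Gamma(P)$ has a Hamiltonian cycle.*

Theorem 2 contains the existence results of [2] for hypercubes, permutahedra, $B$-permutahedra, associahedra and cyclic polytopes. It also covers the graph associahedra of all graphs. By the last sentence of Theorem 1, its hypothesis "all facets are simplices" cannot be weakened to "all facets are simplicial". The conjecture for general 5-polytopes is not decided here.

**The idea of the counterexample.** Let $d=4$. We first build a polytope $Q$ with many facets that are prisms over $p$-gons. These prisms pairwise share no edge, but they share their vertices very heavily. Each prism has $3p$ edges and only $p+2$ two-dimensional faces.

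We then modify the polar of $Q$. In the resulting polytope, the face corresponding to a prism edge has just one neighbour that does not come from its prism. A Hamiltonian cycle would therefore join each prism edge to a 2-face or a vertex of its prism. The 2-faces can serve only $2p+4$ of the $3p$ edges, and there are too few vertices to serve the rest.

Section 2 proves Theorem 2. Section 3 gives the obstruction, Section 4 constructs polytopes with many product facets, and Section 5 proves Theorem 1. We use standard facts about polytopes from [11].

## 2. Simple and simplicial polytopes

A *cube partition* of a graph is a partition of its vertex set into blocks, each of which is the vertex set of a subgraph isomorphic to a hypercube of dimension at least 1. For a family $\mathcal F$ of vertex sets, let $U(\mathcal F)$ be the graph that joins two vertices whenever they lie in a common member of $\mathcal F$.

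The argument for the next lemma is essentially Fink's proof of Kreweras' conjecture [5]. Closely related statements appear in work of Gregor [6] and Romaniello [10].

**Lemma 3.** *Let $G$ be a graph with at least four vertices. If $G$ has cube partitions $\mathcal A$ and $\mathcal B$ such that $U(\mathcal A\cup\mathcal B)$ is connected, then $G$ has a Hamiltonian cycle.*

*Proof.* Choose such a pair with $|\mathcal A|+|\mathcal B|$ as large as possible. Suppose that some block, say $A\in\mathcal A$, is a cube of dimension at least 2.

Every component $C$ of $U((\mathcal A\setminus\{A\})\cup\mathcal B)$ meets $A$. The set $C$ is a union of blocks of $\mathcal B$, and $C\setminus A$ is a union of blocks of $\mathcal A$. All blocks have even size, so $|C\cap A|$ is even. Hence we can choose distinct $x,y\in A$ in the same component.

Split the cube $A$ into two subcubes along a coordinate in which $x$ and $y$ differ. This gives a cube partition $\mathcal A'$. In $U(\mathcal A'\cup\mathcal B)$ the two halves of $A$ are joined through $x$ and $y$, and every vertex is joined by a path to one of the halves. So this graph is connected, contradicting maximality.

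Thus $\mathcal A$ and $\mathcal B$ are perfect matchings of $G$ with connected union. Since $G$ has more than two vertices, this union is a Hamiltonian cycle. ∎

*Proof of Theorem 2.* Polar polytopes have isomorphic cover graphs, so assume that $P$ is simple. Choose a linear function that takes distinct values on the vertices. Let $v_{\min}$ and $v_{\max}$ be the lowest and the highest vertex.

For $v\ne v_{\max}$, let $A_v$ be the set of faces whose lowest vertex is $v$. Since $P$ is simple, these faces correspond to the subsets of the nonempty set of edges going up from $v$. So $A_v$ induces a hypercube of positive dimension in $\Gamma(P)$. Put $A_{v_{\max}}=\{\emptyset,v_{\max}\}$. The sets $A_v$ form a cube partition $\mathcal A$.

Define $\mathcal B$ in the same way using highest vertices, with $B_{v_{\min}}=\{\emptyset,v_{\min}\}$.

Every face shares a block with a vertex of $P$. An edge of $P$ with lower end $u$ and upper end $v$ lies in $A_u\cap B_v$, so it links $u$ to $v$ in $U(\mathcal A\cup\mathcal B)$. The graph of $P$ is connected, hence so is $U(\mathcal A\cup\mathcal B)$. Now apply Lemma 3. ∎

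Carrying out the splittings one at a time finds the cycle in time polynomial in the size of the face lattice.

## 3. The obstruction

**Lemma 4.** *Let $Q$ be a $d$-polytope, and let $\mathcal H$ be a nonempty set of facets of $Q$, each of which is a simple polytope. Let $1\le n\le d-2$, and let $X$ be a set of $n$-faces of $Q$, each contained in exactly one member of $\mathcal H$. Let $S$ be the set of faces that are contained in some member of $\mathcal H$ and are adjacent in $\Gamma(Q)$ to some member of $X$.*

*Then there is a $d$-polytope $P$ such that every spanning subgraph of $\Gamma(P)$ with maximum degree at most 2 has at least $|X|-2|S|$ vertices of degree less than 2.*

*Proof.* Let $Q^*$ be a polar of $Q$, and write $F^*$ for the face of $Q^*$ corresponding to a face $F$ of $Q$. Then $Z=\{H^*:H\in\mathcal H\}$ is a set of vertices of $Q^*$. On every edge of $Q^*$ with an end in $Z$, choose an arbitrary relative interior point. Let $P$ be the convex hull of $Z$ and the chosen points.

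At each $z\in Z$, the polytopes $P$ and $Q^*$ have the same tangent cone. So $P$ has dimension $d$, and $G\mapsto G\cap P$ is an isomorphism from the poset of faces of $Q^*$ containing $z$ to the poset of faces of $P$ containing $z$. It preserves dimensions. For a face $F$ of a member of $\mathcal H$, write $F'=F^*\cap P$.

Let $F\in X$, let $H\in\mathcal H$ contain $F$, and put $z=H^*$. Then $z$ is the only point of $Z$ in $F^*$. It follows that the faces $F'$ with $F\in X$ are distinct.

The face $F^*$ has dimension $r=d-1-n$. Its edges at $z$ correspond to the facets of $H$ that contain $F$. There are exactly $r$ of these, because $H$ is simple. A chosen point lies in $F^*$ only if its whole edge does, and that edge must then end at $z$. Hence $F'$ is an $r$-simplex with $z$ as a vertex.

Consequently, exactly one neighbour of $F'$ in $\Gamma(P)$ does not contain $z$, namely the facet of $F'$ opposite $z$. By the isomorphism above, every other neighbour belongs to $S'=\{G':G\in S\}$.

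Now consider a spanning subgraph of maximum degree at most 2. If $F\in X$ and $F'$ has degree 2, then the subgraph joins $F'$ to a member of $S'$. At most $2|S'|\le2|S|$ of its edges meet $S'$. So at least $|X|-2|S|$ of the faces $F'$ have degree less than 2. ∎

## 4. Polytopes with many product facets

This section constructs the polytopes $Q$. It is inspired by deformed products [1], neighborly cubical polytopes [7] and Ziegler's projected products of polygons [12]. It uses repeated reflections, as in [3, 8]. We need more control over the facets than those results state, and the proof below is self-contained.

For an affine map $f$, write $Df$ for its linear part. For a point set $B$, let $\operatorname{lin}B$ be the span of the differences of its points. An affine function $f$ *exposes* $B$ in $A$ if $f=0$ on $B$ and $f>0$ on $A\setminus B$.

Fix a finite-dimensional real vector space $V=K\oplus\mathbb Re$ and an even integer $p\ge4$. Suppose that we are given the following data.

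- A finite set $J$ of *directions*, of two kinds. A *segment direction* $j$ has one vector $a_j\in K$, and we put $p_j=2$. A *polygon direction* $j$ has two vectors $a_j,b_j\in K$, and we put $p_j=p$.
- A finite set $I$ of *colours*. For each colour, some directions are *active* and the others are *inactive*.
- A finite set $A_0\subset V$ and, for each colour $\iota$, a two-element set $B_\iota\subseteq A_0$, exposed in $A_0$ by an affine function $f_\iota$.

We require the following for each colour $\iota$, with $B=B_\iota$ and $f=f_\iota$.

**(a)** $Df$ vanishes on the vectors of all active directions, and $Df(a_j)>0$ for every inactive direction $j$.

**(b)** The vectors of the active directions are linearly independent modulo $\operatorname{lin}B$.

Regard $C_j=\{0,\dots,p_j-1\}$ as the vertex set of a segment, or of a $p$-gon in cyclic order. A *box of colour $\iota$* is a subset of $A_0\times\prod_{j\in J}C_j$ of the form
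$$
B_\iota\times\prod_{j\text{ active}}C_j\times\prod_{j\text{ inactive}}\{k_j\},\qquad k_j\in C_j .
$$
Each box is the vertex set of an abstract product of segments and polygons.

**Proposition 5.** *There is an injection $\Phi:A_0\times\prod_{j\in J}C_j\to V$ with the following property. For every box $B$, the set $\Phi(B)$ is exposed in the image of $\Phi$, and $\Phi$ induces a combinatorial isomorphism from the product with vertex set $B$ to $\operatorname{conv}\Phi(B)$.*

*Proof.* We process the directions one at a time. At each stage we maintain two statements:

1. The conclusion holds for the directions processed so far.
2. Each current box $B$ has an exposing function $f_B$ such that (a) and (b) hold for the unprocessed directions.

Here we identify boxes with their images in $V$. Initially both statements hold by assumption.

Let $A\subset V$ be the current point set, and let $j$ be the next direction. Call a box active or inactive according to the status of $j$ for its colour. Write $a=a_j$.

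**Step 1: tilting one vector out of $K$.** Put $w_0=a$ in the segment case and $w_0=b_j$ in the polygon case. Replace $w_0$ by $w=w_0+\eta e$, with $\eta>0$ small. Condition (b) and all strict inequalities in (a) persist.

For each active box $B$, we restore the equations in (a) as follows. By (b), there is an affine function $\psi$ vanishing on $B$ such that $D\psi(w_0)=1$ and $D\psi$ vanishes on all other vectors of the unprocessed active directions. Replace $f_B$ by
$$
f_B-\frac{Df_B(w)}{D\psi(w)}\,\psi .
$$
The coefficient tends to zero with $\eta$. So for small $\eta$ the new function still exposes $B$, and it satisfies (a). There are finitely many boxes, so one value of $\eta$ works for all of them.

**Step 2: the reflections.** Let $s$ be the affine function with $s=\frac12$ on $K$ and $Ds(w)=1$. After multiplying $w$ by a large positive number, we have $0<s<1$ on $A$.

In the segment case, put $u_1=w$. In the polygon case, multiply $a$ by a large positive number so that
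$$
|Df_B(w)|<\tfrac12Df_B(a)\quad\text{for every inactive box }B, \tag{1}
$$
and put $u_i=w+(i-\frac12)a$ for $i\ge1$.

For $1\le i<p_j$ define
$$
\rho_i(x)=x+2(i-s(x))u_i .
$$
Since $Ds(u_i)=1$, the map $\rho_i$ is an affine involution with $s\circ\rho_i=2i-s$. Its linear part fixes $K$ pointwise and sends $u_i$ to $-u_i$.

Put $g_0=\mathrm{id}$ and $g_k=\rho_k\circ g_{k-1}$. By induction, $s(g_kx)$ equals $k+s(x)$ for even $k$, and $k+1-s(x)$ for odd $k$. Therefore
$$
g_kx-g_{k-1}x=\lambda_k(x)u_k,\qquad
\lambda_k(x)=\begin{cases}2-2s(x)&k\text{ odd},\\ 2s(x)&k\text{ even}.\end{cases} \tag{2}
$$
All the functions $\lambda_k$ are positive on $\operatorname{conv}A$.

The new point set is $A'=\bigcup_{k\in C_j}g_kA$, with $(x,k)$ mapped to $g_kx$. This map is injective, because each $g_k$ is invertible and $k<s<k+1$ on $g_kA$. We now check statements 1 and 2 for the new boxes.

**Step 3: inactive boxes.** An inactive box $B$ gives the new boxes $g_kB$ for $k\in C_j$. They are affine copies of $B$. Write $f=f_B$ and $f_k=f\circ g_k^{-1}$. Since $Dg_k$ fixes $K$ pointwise, (a) and (b) hold for $g_kB$, $f_k$ and the remaining directions.

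We claim that
$$
Df_k(u_i)<0\ \text{ for } i\le k,\qquad Df_k(u_i)>0\ \text{ for } i>k. \tag{3}
$$
Note that $f_k=f_{k-1}\circ\rho_k$, so $Df_k(u_k)=-Df_{k-1}(u_k)$. In the segment case, (3) now follows from $Df(w)>0$.

In the polygon case, put $\delta=Df(a)>0$. Then $Df_k(u_{i+1})=Df_k(u_i)+\delta$ for all $i$ and $k$. So it suffices to show that $0<Df_k(u_{k+1})<\delta$. For $k=0$ this is (1). For $k\geq1$ it follows by induction from
$$
Df_k(u_{k+1})=\delta-Df_{k-1}(u_k).
$$

By (2) and (3), for every $x\in A$ the sequence $l\mapsto f_k(g_lx)$ has a unique minimum at $l=k$. Its value there is $f(x)$. Hence $f_k$ exposes $g_kB$ in $A'$.

**Step 4: active boxes.** An active box $B$ gives the single new box $B'=\bigcup_kg_kB$. Let $E$ be the span of the $u_i$. It is also the span of the tilted vectors of direction $j$.

Since $Df_B$ vanishes on $E$, we have $f_B\circ g_k=f_B$ for all $k$. So $f_B$ exposes $B'$ in $A'$. By (b) and (2), $\operatorname{lin}B'=\operatorname{lin}B\oplus E$. Thus (a) and (b) hold for $B'$ and the remaining directions.

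It remains to identify $\operatorname{conv}B'$. Let $H=\operatorname{conv}B$. For $x\in H$, put
$$
y_k(x)=g_kx-x=\sum_{i=1}^k\lambda_i(x)u_i\in E,\qquad R(x)=\operatorname{conv}\{y_k(x):k\in C_j\}.
$$
In the segment case, $R(x)$ is a segment of positive length.

In the polygon case, the vectors $u_i$ have strictly increasing slopes in the basis $(w,a)$. So $R(x)$ is a $p$-gon with vertices $y_0(x),\dots,y_{p-1}(x)$ in this order. Its first $p-1$ edges are parallel to $u_1,\dots,u_{p-1}$. Since $p$ is even, the odd indices and the even indices in $\{1,\dots,p-1\}$ both have average $p/2$. By (2), the closing edge is therefore parallel to $u_{p/2}$, for every $x$.

In both cases the outer normals of $R(x)$ do not depend on $x$. Hence
$$
R(x)=\{y\in E:\nu_k(y)\le\nu_k(y_k(x))\text{ for all }k\in C_j\}
$$
for fixed linear functions $\nu_k$, and the right-hand sides are affine in $x$.

Every point of $\operatorname{aff}H+E$ can be written uniquely as $x+y$ with $x\in\operatorname{aff}H$ and $y\in E$. So the set $\{x+y:x\in H,\ y\in R(x)\}$ is a polytope, defined by the facet inequalities of $H$ together with these $p_j$ inequalities. It equals $\operatorname{conv}B'$, because the maps $g_k$ are affine.

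For $x\in B$, the inequalities that are tight at $g_kx$ are those of the facets of $H$ containing $x$ and those of the facets of $R(x)$ containing $y_k(x)$. These are exactly the vertex–facet incidences of the product of $H$ with a segment or a $p$-gon. This completes the induction. ∎

## 5. Proof of Theorem 1

Write $d=2n+2$ with $n\ge1$, or $d=2n+3$ with $n\ge2$. These are exactly the dimensions in the theorem. Let $p$ be a large even integer and put $m=p^2$. Constants in $O(\cdot)$ depend only on $d$.

### 5.1. The polytope $Q$

Let $K$ be the space of real polynomials in $z_1,\dots,z_n$ spanned by
$$
1,\quad z_1,\dots,z_n,\quad z_1^2,\dots,z_n^2,\qquad\text{and also }z_1z_2\text{ if $d$ is odd.}
$$
Then $V=K\oplus\mathbb Re$ has dimension $d$. The colours are the points of $I=\{1,\dots,m\}^n$.

**Directions.** For each $r\in\{1,\dots,n\}$ and $c\in\{1,\dots,m\}$, take a polygon direction with vectors
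$$
a=(z_r-c)^2,\qquad b=z_r-c .
$$
It is active for $\iota$ if $\iota_r=c$. If $d$ is odd, take in addition, for each $c\in\{2,\dots,2m\}$, a segment direction with vector
$$
a=(z_1+z_2-c)^2 .
$$
It is active for $\iota$ if $\iota_1+\iota_2=c$.

**The initial points.** Put $\ell=z_1$ if $d$ is even, and $\ell=z_1-z_2$ if $d$ is odd. For integers $t$ and $q$ with $-p/2<t\le p/2$ and $|q|\le p$, define
$$
\omega_t=\left(t-\tfrac14\right)^2,\qquad
\alpha_t=\frac{\omega_t}{2}+\frac{e}{2\omega_t},\qquad
\beta_q=\left(\ell-pq-\tfrac14\right)^2 .
$$
Here $\omega_t/2$ is read as a constant polynomial. The numbers $\omega_t$ are positive and distinct. Let $A_0\subset V$ consist of the $3p+1$ points $\alpha_t$ and $\beta_q$.

For a colour $\iota$ we have $|\ell(\iota)|\le p^2$. So $\ell(\iota)=pq+t$ for a unique pair $(q,t)$ in the ranges above. Put $B_\iota=\{\alpha_t,\beta_q\}$. Note that $B_\iota$ determines $\ell(\iota)$. Define
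$$
f_\iota(\varphi+\gamma e)=\varphi(\iota)+\gamma\,\omega_t^2-\omega_t\qquad(\varphi\in K,\ \gamma\in\mathbb R).
$$
Then
$$
f_\iota(\alpha_{t'})=\frac{(\omega_{t'}-\omega_t)^2}{2\omega_{t'}},\qquad
f_\iota(\beta_{q'})=\left(p(q-q')+t-\tfrac14\right)^2-\left(t-\tfrac14\right)^2 .
$$
Since $|t-\frac14|<p/2$, these values are zero for $t'=t$ and $q'=q$ respectively, and positive otherwise. So $f_\iota$ exposes $B_\iota$ in $A_0$.

On $K$, the map $Df_\iota$ is evaluation at $\iota$, which gives (a). The vectors of the active directions are $z_r-\iota_r$ and $(z_r-\iota_r)^2$ for $1\le r\le n$, together with $(z_1+z_2-\iota_1-\iota_2)^2$ if $d$ is odd. They are linearly independent and lie in $K$, whereas $\alpha_t-\beta_q\notin K$. This gives (b).

Apply Proposition 5. Let $Q$ be the convex hull of the image of $\Phi$, and let $\mathcal H$ be the set of convex hulls of the boxes. Each $H\in\mathcal H$ is a proper face of $Q$. It is combinatorially a product of $n$ polygons with one segment if $d$ is even, or with two segments if $d$ is odd. So $H$ is simple and has dimension $d-1$. Hence $Q$ is a $d$-polytope and the members of $\mathcal H$ are facets.

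Put $N=\prod_{j\in J}p_j$ and $T=|\mathcal H|\,p^n$. Each colour has $N/p^n$ boxes if $d$ is even, and $N/(2p^n)$ boxes if $d$ is odd. Thus
$$
T\ge \tfrac12m^nN,\qquad\text{and $Q$ has at most $(3p+1)N$ vertices.} \tag{4}
$$

### 5.2. The set $X$

Label each factor of $H\in\mathcal H$ by a linear form. The segment $B_\iota$ has label $\ell$, and the polygons have labels $z_1,\dots,z_n$. For odd $d$, the second segment has label $z_1+z_2$.

We single out $2h$ *main* factors:

- For even $d$, let $h=1$. The main factors are the segment and the first polygon. Both have label $z_1$.
- For odd $d$, let $h=2$. The main factors are the two segments and the first two polygons. Their labels are $z_1-z_2$, $z_1+z_2$, $z_1$ and $z_2$.

In both cases, the labels of any $h$ main factors, together with the labels $z_{h+1},\dots,z_n$ of the remaining factors, are $n$ linearly independent forms.

Let $X(H)$ consist of the faces of $H$ obtained by taking an edge in $h$ main factors, a vertex in the other $h$ main factors, and an edge in every remaining factor. A segment counts as its own unique edge. These faces have dimension $n$. For $d=4$ they are simply all edges of the prism $H$. Put $X=\bigcup_{H\in\mathcal H}X(H)$.

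**Claim.** *A face $F\in X(H)$ lies in no other member of $\mathcal H$.*

*Proof.* Suppose that $F\subseteq H'\in\mathcal H$. Let $\iota$ and $\iota'$ be the colours of $H$ and $H'$. Consider a factor of $H$ in which $F$ has an edge.

If this factor is $B_\iota$, then $B_{\iota'}=B_\iota$, so $\ell(\iota')=\ell(\iota)$. If it belongs to a direction $j$, then the $j$-th coordinate is not constant on the vertices of $F$, so $j$ is also active for $\iota'$. In either case, the label of the factor takes the same value at $\iota$ and $\iota'$.

These $n$ labels are linearly independent, so $\iota=\iota'$. Distinct boxes of the same colour are disjoint, so $H=H'$. ∎

A segment has two vertices and one edge, and a polygon has $p$ of each. Consider the faces of $H$ with a vertex in exactly $i$ main factors and an edge in every other factor. Their number is $p^n$ times the coefficient of $\xi^i$ in
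$$
\begin{aligned}
(1+2\xi)(1+\xi)&=1+3\xi+2\xi^2 &&(d\text{ even}),\\
(1+2\xi)^2(1+\xi)^2&=1+6\xi+13\xi^2+12\xi^3+4\xi^4 &&(d\text{ odd}).
\end{aligned} \tag{5}
$$
Put $\kappa=1$ for even $d$ and $\kappa=6$ for odd $d$. Taking $i=h$ in (5) and using the Claim gives
$$
|X|=(2\kappa+1)T. \tag{6}
$$

### 5.3. The set $S$

Define $S$ as in Lemma 4. We count its members by dimension.

**Dimension $n+1$.** By the Claim, such a face lies in some $H\in\mathcal H$ and covers a member of $X(H)$ for that same $H$. There are two possibilities.

- A vertex in one main factor is enlarged to an edge. By (5) with $i=h-1$, each $H$ has $\kappa p^n$ faces of this kind.
- An edge of a polygon is enlarged to the whole polygon. Each $H$ has only $O(p^{n-1})$ faces with a whole polygon as a factor.

So $S$ has at most $\kappa T+O(T/p)$ members of dimension $n+1$.

**Dimension $n-1$.** Such a face is a combinatorial cube. It is determined by one of its vertices and its $n-1$ edges at that vertex. Each vertex of $Q$ lies on $O(m)$ edges of members of $\mathcal H$: at most two for each direction, and at most $3p$ that change the $A_0$-coordinate. By (4), the number of these faces is at most
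$$
(3p+1)N\cdot O(m^{n-1})=O(Tp/m)=O(T/p).
$$

Together these give $|S|\le\kappa T+O(T/p)$. With (6), we obtain
$$
|X|-2|S|\ \ge\ T\,\bigl(1-O(1/p)\bigr).
$$
The right-hand side tends to infinity with $p$. Lemma 4 now proves the first assertion of Theorem 1.

For $d=4$ the count is explicit. We have $T=p^2N$, $|X|=3T$ and $|S|\le T+2T/p+(3p+1)N$. Therefore
$$
|X|-2|S|\ge (p^2-10p-2)N,
$$
and $p=12$ already gives a counterexample.

### 5.4. Making all 2-faces triangles when $d=4$

We return to the proof of Lemma 4. Now $X$ contains all edges of all members of $\mathcal H$. So every 2-face of $P$ that meets $Z$ is one of the triangles $F'$ with $F\in X$.

Given four distinct lines that do not lie in a common plane, one can choose a point on each so that the four points are affinely independent. This is a case of Rado's theorem [9]: a finite family of vector subspaces has linearly independent representatives if any $r$ of the subspaces span dimension at least $r$. Apply it in homogeneous coordinates.

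Affine dependence is an algebraic condition. So we may choose the points on the edges of $Q^*$ generically, in such a way that four of them are affinely dependent only if their four edges are coplanar.

Suppose that a 2-face $G$ of $P$ has at least four vertices. Then $G$ misses $Z$, so these vertices are chosen points. Take four of them. Their edges are coplanar, and hence lie in $\operatorname{aff}G$. Each of these edges has an end in $Z$, and that end lies in $P\cap\operatorname{aff}G=G$. This contradiction completes the proof of Theorem 1. ∎

## 6. Concluding remarks

**Perfect matchings.** The authors of [2] also asked whether $\Gamma(P)$ always has a perfect matching. It does, by a standard argument (compare Chari [4]). The augmented real cellular chain complex of $P$, including the top cell, is exact. Hence $\partial+\partial^{\mathsf T}$ maps the span of the even-dimensional faces isomorphically onto the span of the odd-dimensional faces. A nonzero term in its determinant gives a perfect matching. So $\Gamma(P)$ always has a 1-factor, while by Theorem 1 it need not have a 2-factor.

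**Dimension five.** The conjecture holds for $d\le3$ by [2], and fails for $d=4$ and all $d\ge6$ by Theorem 1. Our construction for odd $d$ needs two polygon factors, so it does not reach $d=5$. Taking a pyramid over a 4-dimensional example does not preserve the obstruction, because the cover graph becomes $\Gamma(P)\,\square\,K_2$, in which a perfect matching of $\Gamma(P)$ yields a 2-factor. The case $d=5$ remains open.
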